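# On the isomorphism problem for scattered context-free orderings

Claude

*Autonomous unpublished manuscript*

**Abstract**

It is known that the lexicographic ordering of a scattered context-free language has Hausdorff rank less than $\omega^\omega$. In the first part of the paper, we show that this rank can be computed from any grammar for the language. So can the order type, when the language is well-ordered. Hence isomorphism of context-free well-orderings is decidable.

Then we prove that isomorphism of scattered *deterministic* context-free orderings is undecidable, and we determine its exact complexity. It is many-one equivalent to $\emptyset^{(\omega^\omega)}$, and thus strictly harder than first-order arithmetic. The same holds for arbitrary scattered context-free orderings and for the equality of scattered algebraic words.

## 1 Introduction

A linear ordering is context-free if it is isomorphic to the lexicographic ordering of a context-free language. The deterministic context-free orderings are the underlying orderings of the algebraic words, that is, of the countable words defined by first-order recursion schemes [3, 5]. It is decidable whether a context-free ordering is scattered or well-ordered [10], and in the scattered case its Hausdorff rank is less than $\omega^\omega$ [11]. The context-free ordinals are those less than $\omega^{\omega^\omega}$ [4, 11]. In a parallel line of work, Ésik and Okawa [13] and Ésik and Iván [12] described the Büchi and Müller context-free languages of scattered words by expressions. In [13], the ranks occurring in such a Büchi language were shown to be computable.

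A basic question about finite descriptions of infinite words is whether two of them denote the same word. For regular words this is decidable [21, 2]. Bloom and Ésik [5] asked the question for algebraic orderings. It is undecidable for context-free orderings [9], and $\Sigma^1_1$-complete already for deterministic ones [19], but both proofs depend on dense orderings.

Less is known in the absence of dense suborderings. Gelle and Iván computed the order type of a well-ordered language generated by a prefix grammar [14], of a well-ordered context-free language of type less than $\omega^2$ [15], and of a context-free language of rank at most 1 [16]. In [14] they ask whether their solution for algebraic ordinals extends to scattered orderings. In [16] they state an undecidability result at rank 2, for grammars whose languages need not be deterministic. For scattered deterministic languages, Kuske [18] proved that the existence of a nontrivial automorphism is undecidable. To our knowledge, the isomorphism problem has remained open both for context-free well-orderings and for scattered deterministic context-free orderings. In this paper, we settle both cases.

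In Section 3 we compute the rank of any scattered context-free language, and the Cantor normal form of any well-ordered one. In Sections 4–7 we show that the isomorphism problem for scattered orderings, deterministic or not, is many-one equivalent to $\emptyset^{(\omega^\omega)}$. The main obstacle is that a recursion scheme passes only finitely many words from one call to the next, whereas iterating the Turing jump requires passing an infinite set of integers. We show how such a set can be written into finitely many words and read back by a fixed scheme. Section 8 contains some applications.

Several ingredients come from earlier work. The periodic word attached to a recursive nonterminal appears in [5, 10]. Limits of languages were used for rank 1 in [16], and the connection between Hausdorff rank and the Cantor–Bendixson analysis of trees is well known, cf. [6]. Polynomials are coded by finite intervals in [18, 19], and shifts of $\mathbb Z$-indexed sums are used in [18]. Our operation $\otimes$ is an ordered analogue of the parity gadgets of [7]. The upper bound in Section 7 is a transfinite version of a standard condensation argument, cf. [19].

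## 2 Basic notions

### 2.1 Linear orderings

Apart from the space $\Omega$ of Section 3, all orderings are countable. We refer to [20] for background. An ordering is *scattered* if the rationals do not embed into it. A scattered sum of scattered orderings is scattered.

We use the rank of [13]. The class $VD_0$ consists of the finite orderings, including the empty one. For $\alpha>0$, an ordering is in $VD_\alpha$ if it is a finite sum of $\omega$-indexed and $(-\omega)$-indexed sums of members of $\bigcup_{\beta<\alpha}VD_\beta$. The scattered orderings are the members of these classes, and the *rank* is the least suitable $\alpha$. A nonempty well-ordering of type $\gamma$ has rank $\alpha$ exactly when $\omega^\alpha\le\gamma<\omega^{\alpha+1}$.

### 2.2 Words

A *word* over $A$ is an ordering labeled in $A$, and $A^\sharp$ is the set of all words over $A$. Isomorphic words are identified, so that *equality of words means isomorphism*. We use the products $u_0u_1\cdots$ and $\cdots u_1u_0$, and the powers $u^\omega$, $u^{-\omega}$ and $u^\zeta=u^{-\omega}u^\omega$. A *substitution* $h:B\to A^\sharp$ is extended to $B^\sharp$ by replacing each occurrence of $b$ by $h(b)$. Substitutions commute with products.

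LEMMA 2.1 *(a) Let $\Gamma$ be a set of letters, and let $c$ and $\gamma_m$ ($\gamma\in\Gamma$, $m\in\mathbb N$) be further distinct letters. The substitution $\gamma_m\mapsto\gamma c^m$, fixing all other letters, is injective on the words with no letter in $\Gamma\cup\{c\}$.*

*(b) The substitution $\kappa:a_j\mapsto a^\zeta a^ja^\zeta$ is injective on $\{a_1,\dots,a_n\}^\sharp$.*

*Proof.* In both cases the original word can be recovered from its image. In (a), contract each occurrence of a letter $\gamma$ together with the maximal run of $c$'s following it. In (b), call two positions equivalent if finitely many positions lie between them. The finite classes are exactly the blocks $a^j$. $\square$

### 2.3 Context-free orderings and algebraic words

A language of finite words over an ordered alphabet is ordered lexicographically, a proper prefix of a word being smaller than the word. We use the standard effective closure and decidability properties of context-free languages (CFLs) [17].

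A *recursion scheme* over a finite alphabet $A$ is a finite system of equations $F_i(x_1,\dots,x_{n_i})=t_i$ with $n_1=0$. The terms $t_i$ are built from the letters, $\epsilon$ and the variables by concatenation and the symbols $F_j$. Unfolding $F_1$ gives a possibly infinite tree. Its leaves labeled in $A$, read from left to right, form the *algebraic word* defined by the scheme. We need two known facts.

* From a scheme one can construct a deterministic pushdown automaton whose language is isomorphic to the underlying ordering of the word defined by the scheme [5, 8].
* It is decidable whether a CFL is scattered, and whether it is well-ordered [10].

Call a word *good* if it is algebraic and scattered. A substitution on a finite alphabet is good if its values are. Good words are always given by schemes.

LEMMA 2.2 *Let $u\in B^\sharp$, $g:B\to A^\sharp$ and $h:B\to B^\sharp$ be good. Then $g(u)$, $u\,h(u)h^2(u)\cdots$ and $\cdots h^2(u)h(u)\,u$ are effectively good.*

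*Proof.* These words are scattered sums of scattered words. Regard the letters of $B$ as variables $\bar x$, and pass them as additional arguments to all function symbols. Then $u$ and the words $h(b)$ are defined by symbols $U(\bar x)$ and $H_b(\bar x)$. Applying $U$ to the words $g(b)$ defines $g(u)$. The equation $F(\bar x)=U(\bar x)\,F((H_b(\bar x))_{b\in B})$ defines the second word, and the third is symmetric. $\square$

### 2.4 Iterated jumps

Fix a computable bijection $\langle\cdot,\cdot\rangle:\mathbb N^2\to\mathbb N$. For $P\subseteq\mathbb N$, let $J_0(P)$ be the Turing jump of $P$, and let

$$J_{k+1}(P)=\{\langle m,n\rangle:n\in J_k^m(P)\},\qquad H=\{\langle k,n\rangle:n\in J_k(\emptyset)\},$$

where $J_k^m$ is the $m$-fold iterate of $J_k$. Thus $J_k$ is the $\omega^k$-th jump and $H$ represents $\emptyset^{(\omega^\omega)}$, cf. [1]. First-order arithmetic has the degree of $J_1(\emptyset)$.

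Two facts follow by induction on $k$. The set $J_0(P)$ is many-one reducible to $J_k(P)$, uniformly in $k$ and $P$. Moreover, a program computing $P$ from $Q$ effectively yields one computing $J_k(P)$ from $J_k(Q)$.

## 3 Ranks and well-ordered languages

In this section, we compute the rank of a scattered CFL and the order type of a well-ordered one.

Let $A$ be a finite ordered alphabet and $\#$ a new least letter. Equip $\Omega=(A\cup\{\#\})^\omega$ with the lexicographic order and the usual compact topology. The map $m\mapsto m\#^\omega$ is an order embedding of $A^*$ into $\Omega$.

For $S\subseteq\Omega$, let $S^{(0)}$ be the closure of $S$, let $S^{(\alpha+1)}$ be the set of non-isolated points of $S^{(\alpha)}$, and take intersections at limit ordinals. These derivatives commute with finite unions and with prefixing by a finite word. Whether $z\in S^{(\alpha)}$ depends only on the part of $S$ in an arbitrary neighborhood of $z$. Call $S$ *thin* if its closure is nonempty and countable. Then there is a largest ordinal $\rho(S)$ whose derivative is nonempty, and $\mathrm{top}(S)=S^{(\rho(S))}$ is finite.

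LEMMA 3.1 *A countable set $S\subseteq\Omega$ belongs to $VD_\alpha$ iff $S^{(\alpha)}$ is finite. Hence a nonempty scattered $S$ is thin and has rank $\rho(S)$.*

*Proof.* We use induction on $\alpha$, the case $\alpha=0$ being clear.

For the forward direction, it suffices by symmetry to consider a union $S$ of sets $S_0<S_1<\cdots$ of rank less than $\alpha$. By induction, $S_n^{(\alpha)}=\emptyset$ for all $n$. Every point other than $\sup S$ has a neighborhood meeting only finitely many $S_n$. Thus $S^{(\alpha)}$ has at most one point.

Conversely, let $S^{(\alpha)}$ be finite. Its complement is a finite union of intervals, each of which is the union of closed intervals $[z_n,z_{n+1}]$ for a nondecreasing sequence $(z_n)_{n\in\mathbb Z}$. A subset of $S\cap[z_n,z_{n+1}]$ has empty $\alpha$-th derivative. By compactness, one of its earlier derivatives is finite, so it has rank less than $\alpha$. Therefore $S\in VD_\alpha$. $\square$

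For $M\subseteq A^*$, let $\lim M$ be the set of all $z\in\Omega$ such that each finite prefix of $z$ is a prefix of a word in $M$.

LEMMA 3.2 *Let $M\subseteq A^*$ be nonempty with $\lim M$ countable, and let $S$ be thin with $\mathrm{top}(S)=\{y\}$. Then $MS$ is thin, $\rho(MS)=\rho(S)+\rho(My)$ and $\mathrm{top}(MS)=\mathrm{top}(My)$.*

*Proof.* We claim that $(MS)^{(\alpha)}=\lim M\cup MS^{(\alpha)}$ for $\alpha\le\rho(S)$. The left side is closed and includes $MS^{(\alpha)}$, whose closure includes $\lim M$. Conversely, a point outside $\lim M$ has a prefix $u$ which is not a prefix of any word in $M$. Its neighborhood $u\Omega$ meets $mS$ only for the finitely many $m\in M$ that are prefixes of $u$. The claim follows.

Taking $\alpha=0$, we see that $MS$ is thin. Taking $\alpha=\rho(S)$, we get $(MS)^{(\rho(S))}=\lim M\cup My=(My)^{(0)}$. $\square$

Now fix a nonempty scattered CFL $L$. Take a grammar in Greibach normal form for $L\setminus\{\epsilon\}$ without useless symbols, and eliminate the non-recursive nonterminals by substituting their right sides. Then $L$ is a finite union of languages $L(\varphi)$ generated by sentential forms $\varphi$, possibly including $\epsilon$. Every right side begins with a terminal, and every nonterminal $X$ has a derivation $X\Rightarrow^+uXw$ with $u\in A^+$, $w\in A^*$. Moreover, $L(X)$ is infinite. The set $\lim L(X)$ is countable, since $v\lim L(X)$ is included in the closure of $L\#^\omega$ for some $v\in A^*$.

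If also $X\Rightarrow^+u'Xw'$, then $\{uu',u'u\}^\omega\subseteq\lim L(X)$, so that $uu'=u'u$. Thus the computable periodic word $z_X=u^\omega$ depends only on $X$.

Let $E$ be the finite set of all suffixes of the words $z_X$, and let $W=A^*(E\cup\{\#^\omega\})$. Call the members of $W\setminus E$ *free*. If $y$ is free, then so is $my$ for every $m\in A^*$, and the map $m\mapsto my$ is injective. Indeed, if it were not injective, then $y=t^\omega$ for some $t\in A^+$. Then $y$ would have a suffix in $E$ and, being periodic, would itself belong to $E$.

LEMMA 3.3 *For each nonterminal $X$ and each $y\in W$, $\mathrm{top}(L(X)y)=\{z_X\}$. Moreover, $\rho(L(X)y)$ is the same for all free $y$.*

*Proof.* Let $M=L(X)$ and $X\Rightarrow^+uXw$. We have $(My)^{(1)}\subseteq\lim M$, with equality when $y$ is free, and $\lim M\ne\emptyset$. Hence all sets $My$ with $y$ free have the same rank $\rho_0\ge1$ and the same top $T_0$. For arbitrary $y$ we have $\rho(My)\le\rho_0$, and equality implies $\mathrm{top}(My)\subseteq T_0$.

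Suppose that $y$ is free or $wy=y$. Then $My$ and $Mwy$ have the same rank and the same top $T$. From $uMwy\subseteq My$ we get $uT\subseteq T$. Since $T$ is finite, each $z\in T$ satisfies $u^iz=u^jz$ for some $i<j$, so that $z=u^\omega$. In particular, $T_0=\{z_X\}$.

In the remaining case the words $w^ny$ are pairwise different, so one of them is free. Then $u^nMw^ny\subseteq My$ gives $\rho(My)=\rho_0$, and $\mathrm{top}(My)=\{z_X\}$ follows. $\square$

By Lemmas 3.2 and 3.3, for each sentential form $\varphi$ and each $y\in W$, the set $L(\varphi)y$ has a single top point $\varphi\cdot y\in W$. Writing $\rho(\varphi,y)=\rho(L(\varphi)y)$, we have

$$\begin{aligned}
\epsilon\cdot y&=y, & \rho(\epsilon,y)&=0,\\
(a\varphi)\cdot y&=a(\varphi\cdot y), & \rho(a\varphi,y)&=\rho(\varphi,y),\\
(X\varphi)\cdot y&=z_X, & \rho(X\varphi,y)&=\rho(\varphi,y)+\rho(X,\varphi\cdot y).
\end{aligned}\tag{1}$$

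Let $C$ be the strong component of $X$, that is, the set of nonterminals accessible from $X$ from which $X$ is accessible. Let $K_X$ be the set of sentential forms that can be derived from $X$ by rewriting only members of $C$, and that contain no member of $C$. Then $K_X$ is a CFL, and $L(X)=\bigcup_{\varphi\in K_X}L(\varphi)$.

LEMMA 3.4 *Let $y\in W$. Put $\delta(\varphi)=0$ if $\varphi\cdot y=z_X$, and $\delta(\varphi)=1$ otherwise. Then*

$$\rho(X,y)=\sup\{\rho(\varphi,y)+\delta(\varphi):\varphi\in K_X\}.$$

*Proof.* Let $\gamma$ be the supremum. For $\varphi\in K_X$ we have $\rho(\varphi,y)\le\rho(X,y)$, and by Lemma 3.3 equality forces $\varphi\cdot y=z_X$. So $\gamma\le\rho(X,y)$.

Fix $n$. For all but finitely many $\varphi\in K_X$, a derivation tree of $\varphi$ has a vertex at depth $n$ labeled by some $Y\in C$. Let $\varphi_1$ be the part of $\varphi$ to the left of this vertex. It contains at least $n$ terminals. For each $u\in L(\varphi_1)$ there are derivations $X\Rightarrow^*uYw$ and $Y\Rightarrow^+u'Xw'$, so that $u$ is a prefix of $z_X$. Thus all members of $L(\varphi)y$ agree with $z_X$ on the first $n$ letters.

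Consequently, each $z\ne z_X$ has a neighborhood meeting only finitely many of the sets $L(\varphi)y$. If such a $z$ were in $(L(X)y)^{(\gamma)}$, it would be in some $(L(\varphi)y)^{(\gamma)}$. Then $\rho(\varphi,y)=\gamma$, $z=\varphi\cdot y$ and $\delta(\varphi)=1$, contrary to the definition of $\gamma$. Hence $(L(X)y)^{(\gamma)}\subseteq\{z_X\}$ and $\rho(X,y)\le\gamma$. $\square$

LEMMA 3.5 *Given a nonempty CFL $K$ over a finite subset of $\mathbb N$, one can compute the Cantor normal form of*

$$s(K)=\sup\{\omega^{i_1}+\dots+\omega^{i_n}:i_1\dots i_n\in K\}<\omega^\omega.$$

*Proof.* If $K=\{\epsilon\}$, then $s(K)=0$. Otherwise let $d$ be the largest letter occurring in $K$. By erasing the other letters, we can decide whether the number of $d$'s in the words of $K$ is bounded. If it is not, then $s(K)=\omega^{d+1}$.

If it is, compute its maximum $c$. Let $K'$ consist of the suffixes following the last $d$ in those words of $K$ that contain $c$ occurrences of $d$. Then $s(K)=\omega^d\cdot c+s(K')$, and $K'$ is effectively a CFL over a smaller alphabet. $\square$

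THEOREM 3.6 *Given a grammar for a nonempty scattered CFL $L$, one can compute the rank of $L$, an ordinal less than $\omega^\omega$, and the finite set $\mathrm{top}(L\#^\omega)$ of ultimately periodic words.*

*Proof.* Let the *state* of $y\in W$ be $y$ itself if $y\in E$, and the symbol "free" otherwise. By Lemma 3.3, $\rho(X,y)$ depends only on $X$ and the state of $y$. The state of $ay$ is computable from $a$ and the state of $y$.

We compute the finitely many values $\rho(X,y)$ by induction on the strong components. Consider a finite transducer which starts in the state of $y$ and reads $\varphi\in K_X$ from right to left. On a terminal it updates the state. On a nonterminal $Y$, when it is in the state of $y'$, it outputs a word $i_1\dots i_n$ with $\rho(Y,y')=\omega^{i_1}+\dots+\omega^{i_n}$ and moves to state $z_Y$. This word is known, since $Y$ lies in a lower component. At the end, the transducer outputs the letter $0$ unless its state is $z_X$.

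By (1), the output has value $\rho(\varphi,y)+\delta(\varphi)$. The outputs effectively form a CFL, so Lemmas 3.4 and 3.5 yield $\rho(X,y)$.

Finally, $L\#^\omega$ is a finite union of sets $L(\varphi)\#^\omega$. Its rank is the largest of the ordinals $\rho(\varphi,\#^\omega)$, and its top consists of the points $\varphi\cdot\#^\omega$ for which the maximum is attained. Both are given by (1). $\square$

THEOREM 3.7 *The Cantor normal form of the order type of a well-ordered CFL can be computed from any grammar generating it.*

*Proof.* If the language $L$ is finite, we count its words. Otherwise let $S=L\#^\omega$, and compute $\alpha=\rho(S)>0$ and $\mathrm{top}(S)=\{x_1<\dots<x_c\}$. The points of $S$ are isolated, so no $x_i$ is in $S$. The $x_i$ cut $S$ into consecutive parts $S_1,\dots,S_{c+1}$, where $S_i<x_i<S_{i+1}$.

Let $i\le c$. Since $S$ is well-ordered, it agrees with $S_i$ in a neighborhood of $x_i$. So $S_i$ has rank $\alpha$, and its type is at least $\omega^\alpha$. Every proper initial segment of $S_i$ lies in a closed interval avoiding $\mathrm{top}(S)$, and thus has rank less than $\alpha$. Hence $S_i$ has type exactly $\omega^\alpha$.

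The set $S_{c+1}$ is empty or has a least element, so it too lies in a closed interval avoiding $\mathrm{top}(S)$. Thus the type of $L$ is $\omega^\alpha\cdot c$ plus the type of

$$L'=L\cap\{m\in A^*:m\#^\omega>x_c\},$$

and $L'$ has rank less than $\alpha$. Since $x_c$ is ultimately periodic, $L'$ is effectively the intersection of $L$ with a regular language. We continue with $L'$. The ranks decrease, so the process terminates. $\square$

For example, let $a<b$ and consider the rules $X\to bXY\mid a$ and $Y\to bY\mid a$. Here $\rho(Y,y)=1$ for all $y$, and $K_X=\{b^naY^n:n\ge0\}$. So $L(X)$ has rank $\omega$, top point $b^\omega$, and order type $\omega^\omega$.

## 4 Families of algebraic words

We now turn to the lower bound. In this section, we define the indexed families of words from which our schemes will be built.

A *0-family* over a finite alphabet $A$ is a good word over $A$. A *$(k+1)$-family* over $A$ is a function $u:\mathbb N^{k+1}\to A^\sharp$ of the form

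$$u(\bar n,m)=g_{\bar n}(h^m(w)).\tag{2}$$

Here $w$ is a good word over a finite alphabet $B$, $h:B\to B^\sharp$ is a good substitution, and $\bar n\mapsto g_{\bar n}(b)$ is a $k$-family over $A$ for each $b\in B$. By Lemma 2.2, each value of a family is a good word, computable from the arguments and the finite description of the family.

LEMMA 4.1 *The following statements hold effectively.*

1. *Adding a dummy argument to a family, in any position, gives a family.*
2. *If $t$ is an $l$-family over $B$ and $\bar n\mapsto g_{\bar n}(b)$ is a $k$-family for each $b\in B$, then $(\bar n,\bar m)\mapsto g_{\bar n}(t(\bar m))$ is a $(k+l)$-family.*
3. *If $u(\bar n,m)$ is a family, then so are $u(\bar n,0)$, $u(\bar n,m+1)$ and $(\bar n,m,j)\mapsto u(\bar n,m+j)$.*
4. *If $u(\bar n,m)$ is a family, then so are $u(\bar n,0)u(\bar n,1)\cdots$ and $\cdots u(\bar n,1)u(\bar n,0)$.*
5. *Let $u_1,\dots,u_s$ be $(k+1)$-families and let $t_1,\dots,t_r$ be good words in $r+s$ letters. Suppose that the $v_i(\bar n,0)$ are $k$-families and*
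$$v_i(\bar n,m+1)=t_i\bigl(v_1(\bar n,m),\dots,v_r(\bar n,m),u_1(\bar n,m),\dots,u_s(\bar n,m)\bigr)$$
*for $i=1,\dots,r$. Then the $v_i$ are $(k+1)$-families.*
6. *If $f$ is a polynomial with coefficients in $\mathbb N$, then $a^{f(\bar n)}$ is a family.*

*Proof.* By taking the disjoint union of the auxiliary alphabets, finitely many $(k+1)$-families can be written in the form (2) with the same $g$ and $h$. They then differ only in the word $w$.

1. For the last position, take $h$ to be the identity on a one-letter alphabet. For the other positions, apply induction to the families $g_{\bar n}(b)$.

2. Let $l=0$. For $k=0$, use Lemma 2.2. For $k>0$, write the given families in a common form with words $w_b$, and take $w=t[b\mapsto w_b]$. For $l>0$, write $t$ in the form (2) and apply induction on $l$ to the $(l-1)$-families occurring in it.

3. We have $u(\bar n,0)=g_{\bar n}(w)$, which is a family by item 2. Moreover, $u(\bar n,m+1)=g_{\bar n}(h^m(h(w)))$ and $u(\bar n,m+j)=(g_{\bar n}h^m)(h^j(w))$.

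4. The first product is $g_{\bar n}(w\,h(w)h^2(w)\cdots)$, so Lemma 2.2 and item 2 apply. The second is symmetric.

5. Write the $u_j$ in a common form with words $w_j$. Add letters $y_1,\dots,y_r$ to $B$, with $g_{\bar n}(y_i)=v_i(\bar n,0)$ and $h(y_i)=t_i(y_1,\dots,y_r,w_1,\dots,w_s)$. Since $h^{m+1}(y_i)=h^m(h(y_i))$, induction on $m$ gives $v_i(\bar n,m)=g_{\bar n}(h^m(y_i))$.

6. Use induction on the number of variables and then on the degree in the last variable $m$. If this degree is 0, apply item 1. Otherwise $f(\bar n,m+1)-f(\bar n,m)$ has coefficients in $\mathbb N$ and smaller degree in $m$, so item 5 applies. $\square$

In particular, $k$-families are closed under concatenation and the three power operations, and $m\mapsto\gamma c^m$ is a 1-family. We will often use infinitely many new *indexed letters* $\gamma_0,\gamma_1,\dots$. In the resulting families, $\gamma_m$ stands for $\gamma c^m$, where $\gamma$ and $c$ are new. By Lemma 2.1(a), this does not affect which words are equal.

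## 5 Pairs of words

In this section, we express logical operations by equalities of words.

For a pair $p=(U,V)$ of words, let $\bar p=(V,U)$. Call $p$ *true* if $U=V$, or equivalently $p=\bar p$, and *false* otherwise. Given letters $r$ and $s$, define

$$(F,G)\otimes_s(U,V)=\bigl((FrUs\,GrVs)^\zeta,\ (GrUs\,FrVs)^\zeta\bigr).$$

Since $(uv)^\zeta=(vu)^\zeta$, all pairs $p,e$ satisfy

$$\bar p\otimes_se=p\otimes_s\bar e=\overline{p\otimes_se}.\tag{3}$$

LEMMA 5.1 *Suppose that $s$ occurs in neither $p$ nor $e$, and $r$ does not occur in $e$. Then $p\otimes_se$ is true iff $p$ or $e$ is true.*

*Proof.* Sufficiency follows from (3). Conversely, let $p=(F,G)$ and $e=(U,V)$. An isomorphism between the components of $p\otimes_se$ respects the blocks between consecutive occurrences of $s$. So $FrU$ equals $GrU$ or $FrV$. Cutting at the last $r$, we obtain $F=G$ or $U=V$. $\square$

We need an infinite version of this operation. Fix pairs $e_m=(U_m,V_m)$, $m\ge0$, and letters $r,a,s_0,s_1,\dots$ not occurring in them. Given $n$ and a pair $p$, define $(F_n,G_n)=p$ and $(F_{m+1},G_{m+1})=(F_m,G_m)\otimes_{s_m}e_m$ for $m\ge n$. Put

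$$C_m=F_mrU_ms_mG_mrV_ms_m,\qquad L_m=C_m^{-\omega},\qquad R_m=rU_ms_mG_mrV_ms_mC_m^\omega,$$

so that $F_{m+1}=L_mF_mR_m$. Define

$$\lambda_n(p)=(\cdots L_{n+1}L_n)\,F_n\,(R_nR_{n+1}\cdots),\qquad \Lambda_n(p)=(\lambda_n(p),\lambda_n(\bar p)).$$

The definition and (3) give

$$\Lambda_n(\bar p)=\overline{\Lambda_n(p)},\qquad \Lambda_n(p)=\Lambda_{n+1}(p\otimes_{s_n}e_n).\tag{4}$$

Finally, let $p_0=(\epsilon,a)$ and $p_{m+1}=p_m\otimes_{s_m}e_m$. By (4), $\Lambda_0(p_0)=\Lambda_m(p_m)$ for all $m$.

LEMMA 5.2 *The pair $\Lambda_0(p_0)$ is true iff some $e_m$ is true.*

*Proof.* By Lemma 5.1, some $e_m$ is true iff some $p_m$ is true. If $p_m$ is true, then so is $\Lambda_m(p_m)$.

Conversely, let $f$ be an isomorphism from $\lambda_0(p_0)$ to $\lambda_0(\bar p_0)$, and write $p_m=(F_m,G_m)$. The first word is the increasing union of its central intervals $F_m$. Let $I_m$ consist of the central $F_m$ and the factor $rU_m$ following it. The interval $I_m$ is immediately preceded and followed by $s_m$. So it is a maximal interval containing no letter $s_j$ with $j\ge m$.

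The second word has corresponding intervals $I'_m$, which are copies of $G_mrU_m$. Choose a position $x$ of the first word, and then $m$ so large that $x\in I_m$ and $f(x)\in I'_m$. By maximality, $f(I_m)=I'_m$. Thus $F_mrU_m=G_mrU_m$, and $p_m$ is true. $\square$

A *$k$-family of pairs* is a pair of $k$-families. Suppose that $e_m=e(\bar n,m)$ and $p(\bar n,n)$ are families of pairs. Then

$$\Lambda_n(p(\bar n,n))\quad\text{and}\quad\Lambda_{n+1}(p(\bar n,n))\quad\text{are effectively families of pairs.}\tag{5}$$

Indeed, $e_{n+j}$ and $s_{n+j}$ are families in $(\bar n,n,j)$ by Lemma 4.1(3). Item 5 of that lemma gives $F_{n+j}$ and $G_{n+j}$, item 2 gives $L_{n+j}$ and $R_{n+j}$, and item 4 gives their products. For $\Lambda_{n+1}$, use $n+1+j$ in place of $n+j$.

Our constructions must also work when some letters stand for unknown words. Let $\Xi$ be a finite alphabet of *parameters*, and call all other letters *constants*. A *valuation* $\sigma$ assigns an arbitrary word to each parameter. We apply it to words and pairs as a substitution fixing the constants. *When doing so, we always regard the letters in the values of $\sigma$ as different from the constants of the word to which it is applied.* For a $k$-family of pairs $\Phi$, let

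$$|\Phi|_\sigma=\{\bar n\in\mathbb N^k:\sigma(\Phi(\bar n))\text{ is true}\}.$$

Two 1-families of pairs $\Phi,\Phi'$ *describe* $P\subseteq\mathbb N$ under $\sigma$ if $|\Phi|_\sigma=P$ and $|\Phi'|_\sigma=\mathbb N\setminus P$.

LEMMA 5.3 *(a) The relations $|\Phi|_\sigma$ are closed under union, intersection, and both quantifications of the last argument. The constructions are effective and independent of $\sigma$.*

*(b) Let $\psi(\bar n)$ be a first-order formula of arithmetic with an additional unary predicate. Given $\psi,\Phi,\Phi'$, one can construct $\Psi$ such that whenever $\Phi,\Phi'$ describe $P$ under $\sigma$, the relation $|\Psi|_\sigma$ is the one defined by $\psi$ in $(\mathbb N,+,\cdot,P)$. If the predicate does not occur in $\psi$, then $\Phi,\Phi'$ are not needed and $\Psi$ has no parameters.*

*Proof.* (a) We use new constants in each construction, so that they do not occur in the given words even after $\sigma$ is applied. The conjunction of $(U,V)$ and $(U',V')$ is expressed by $(UsU',VsV')$, and their disjunction by Lemma 5.1. All pairs $(U_m,V_m)$ are true iff $(U_0sU_1s\cdots,\ V_0sV_1s\cdots)$ is true. Existential quantification is expressed by Lemma 5.2. These operations commute with $\sigma$, and they yield families by Lemma 4.1 and (5).

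(b) Push negations to the atoms, and introduce quantified variables so that the predicate is applied only to variables. Replace each inequality $f\ne f'$ between polynomials by $\exists x\,(f=f'+x+1\vee f'=f+x+1)$. Now pass to prenex form. List the free variables first, and then the bound ones in the order of their quantifiers.

An equation $f=f'$ is expressed by the family $(a^f,a^{f'})$. The predicate and its negation are expressed by $\Phi$ and $\Phi'$ with dummy arguments. The claim follows from (a). $\square$

The words describing a set may be pairwise different. The next lemma reduces them to just two.

LEMMA 5.4 *Given 1-families of pairs $\Phi,\Phi'$, one can construct a pair $q$ of good words and a 1-family of pairs $q_n$ with the following property. Whenever $\Phi,\Phi'$ describe $P$ under $\sigma$, the pair $\sigma(q)$ is false, and*

$$\sigma(q_n)=\begin{cases}\sigma(q)&\text{if }n\notin P,\\ \overline{\sigma(q)}&\text{if }n\in P.\end{cases}$$

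*If $\Phi,\Phi'$ have no parameters, then neither do $q$ and the $q_n$.*

*Proof.* Let $\Phi(n)=(U_n,V_n)$ and $\Phi'(n)=(U'_n,V'_n)$. With a new constant $d$, put

$$e_n=(U_ndU'_n,\ V_ndV'_n),\qquad e_n^*=(U_ndV'_n,\ V_ndU'_n).$$

Form $p_n$ and $\Lambda_n$ from the sequence $(e_n)$, using new constants, and let

$$q=\Lambda_0(p_0),\qquad q_n=\Lambda_{n+1}(p_n\otimes_{s_n}e_n^*).$$

These are families by Lemma 4.1 and (5).

Apply $\sigma$ throughout. Exactly one of $\Phi(n)$ and $\Phi'(n)$ is true, so every $e_n$ is false. By Lemma 5.2, $q$ is false. If $n\notin P$, then $U'_n=V'_n$, so that $e_n^*=e_n$ and $q_n=\Lambda_{n+1}(p_{n+1})=q$. If $n\in P$, then $U_n=V_n$, so that $e_n^*=\bar e_n$. In this case $q_n=\bar q$ by (3) and (4). $\square$

## 6 Storing a set in finitely many words

In this section, we iterate operators on sets of integers within a scheme. A set will be stored in a word $z$ and read by testing equations $vz=z$.

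Let $T_0\ne T_1$ be words not containing the indexed letters $t_0,t_1,\dots$. For finite binary strings, define $v(\epsilon)=\epsilon$ and

$$v(b_0\dots b_i)=v(b_0\dots b_{i-1})^\omega\,T_{b_i}\,t_i.$$

For an infinite binary sequence $\chi$, let $z(\chi)=v(\epsilon)\,v(\chi_0)\,v(\chi_0\chi_1)\cdots$.

LEMMA 6.1 *We have $v(b)z(\chi)=z(\chi)$ iff $b$ is a prefix of $\chi$.*

*Proof.* Let $v_i=v(\chi_0\dots\chi_{i-1})$. Since $v_{i+1}$ begins with $v_i^\omega$, we have $v_iv_{i+1}=v_{i+1}$. Hence $z(\chi)=v_{i+1}v_{i+2}\cdots$ for every $i$, and $v_iz(\chi)=z(\chi)$.

Conversely, let $j<|b|$. The word $v(b)z(\chi)$ has a first occurrence of $t_j$, and the prefix before it is $v(b_0\dots b_{j-1})^\omega T_{b_j}$. The largest suffix of this prefix containing none of the letters $t_i$ is $T_{b_j}$. The same procedure applied to $z(\chi)$ gives $T_{\chi_j}$. So equality of the two words implies $b_j=\chi_j$. $\square$

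To read $\chi$, we need a family that runs through all the words $v(b)$. We obtain it from Lemma 5.4.

Fix a computable set $D\subseteq\mathbb N$ whose characteristic sequence contains every finite binary string as a factor. By Lemmas 5.3 and 5.4, applied without parameters, there are a false pair $o$ and a 1-family of pairs $o_n$ over a finite alphabet $B_0$ such that $o_n=o$ for $n\notin D$ and $o_n=\bar o$ for $n\in D$. From now on, the parameter alphabet is the disjoint union

$$\Xi=B_0\cup\{r,s,t,c\}\cup\{x,y,z\}.$$

Let $\beta_n$ be the first component of $(x,y)\otimes_so_n$. Define

$$w(k,0)=\epsilon,\qquad w(k,i+1)=w(k,i)^\omega\,\beta_{k+i}\,tc^i,\qquad \Theta(k,i)=(w(k,i)z,\ z).$$

By Lemma 4.1, $\Theta$ is a 2-family of pairs over $\Xi$. We say that a valuation $\sigma$ *stores* $P$ if

$$|\Theta|_\sigma=\{(k,i):\text{for all }j<i,\ j\in P\text{ iff }k+j\in D\}.$$

Call an operator $J$ on subsets of $\mathbb N$ *representable* if there are 1-families of pairs $\Phi,\Phi'$ that describe $J(P)$ under $\sigma$ whenever $\sigma$ stores $P$.

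LEMMA 6.2 *The identity operator and the Turing jump are representable.*

*Proof.* Let $\sigma$ store $P$. By the choice of $D$,

$$n\in P\iff\exists k\,\exists i\,\bigl(n<i\ \wedge\ k+n\in D\ \wedge\ (k,i)\in|\Theta|_\sigma\bigr).$$

Replacing $k+n\in D$ by $k+n\notin D$ defines the complement of $P$. So the identity is representable by Lemma 5.3. The jump of $P$ and its complement are defined in $(\mathbb N,+,\cdot,P)$ by formulas independent of $P$. Hence Lemma 5.3(b) applies. $\square$

LEMMA 6.3 *From a representation of $J$, one can construct a finite set $\Gamma$ of constants and a good substitution $\tau:\Xi\to(\Xi\cup\Gamma)^\sharp$ such that $\sigma\tau$ stores $J(P)$ whenever $\sigma$ stores $P$. Moreover, there is a good valuation storing $\emptyset$.*

*Proof.* Apply Lemma 5.4 to the representation to obtain $q$ and $q_n$. For each $\xi\in\Xi\setminus\{x,y,z\}$, let $\tau(\xi)$ be a new constant $\xi'$. Write $o'=\tau(o)$, and let $\otimes'$ be the operation $\otimes$ formed with the letters $r',s'$. Put $(\tau(x),\tau(y))=q$. Let $u_i$ be the first component of $q_i\otimes'o'$, and define

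$$v_0=\epsilon,\qquad v_{i+1}=v_i^\omega\,u_i\,t'(c')^i,\qquad \tau(z)=v_0v_1v_2\cdots.$$

By Lemma 4.1, $\tau$ is good.

Suppose that $\sigma$ stores $P$, and let $\chi$ be the characteristic sequence of $J(P)$. The pair $(T_0,T_1)=\sigma(q)\otimes'o'$ is false by Lemma 5.1, and contains neither $t'$ nor $c'$. By (3) and Lemma 5.4, $\sigma(u_i)=T_{\chi_i}$. Also by (3), the word $\sigma\tau(\beta_n)$ is $T_1$ for $n\in D$, and $T_0$ otherwise.

Now regard $t'(c')^i$ as the indexed letter $t_i$. Then $\sigma\tau(z)=z(\chi)$ and $\sigma\tau(w(k,i))=v(b)$, where $b$ is the factor of the characteristic sequence of $D$ at positions $k,\dots,k+i-1$. By Lemma 6.1, $\sigma\tau$ stores $J(P)$.

For the last claim, perform the same construction with $q=q_n=(\epsilon,a)$, where $a$ is a constant. The values of the resulting substitution contain no parameters, and it is a valuation storing $\emptyset$. $\square$

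THEOREM 6.4 *Each operator $J_k$ is representable, effectively in $k$.*

*Proof.* The case $k=0$ is Lemma 6.2. Given a representation of $J_k$, take $\tau$ and $\Gamma$ from Lemma 6.3. Let $\tau_m$ result from $\tau$ by replacing each $\gamma\in\Gamma$ by the indexed letter $\gamma_m$. Define substitutions $\theta_m$, fixing the constants, by

$$\theta_0(\xi)=\xi,\qquad\theta_{m+1}(\xi)=\theta_m(\tau_m(\xi))\qquad(\xi\in\Xi).$$

The word $\theta_{m+1}(\xi)$ is obtained from the fixed good word $\tau(\xi)$ by substituting the words $\theta_m(\eta)$, $\eta\in\Xi$, and the letters $\gamma_m$. So each $m\mapsto\theta_m(\xi)$ is a 1-family by Lemma 4.1(5).

Suppose that $\sigma$ stores $P$. The letters $\gamma_m$ do not occur in the values of $\sigma\theta_m$. Hence, by induction on $m$ and Lemma 6.3, $\sigma\theta_m$ stores $J_k^m(P)$.

Let $\Phi,\Phi'$ represent the identity, using new constants. By Lemma 4.1(2), $\theta_m(\Phi(n))$ and $\theta_m(\Phi'(n))$ are 2-families of pairs in $(m,n)$. Under $\sigma$, they are true iff $n\in J_k^m(P)$ and $n\notin J_k^m(P)$, respectively. Finally,

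$$l\in J_{k+1}(P)\iff\exists m\,\exists n\,\bigl(l=\langle m,n\rangle\wedge n\in J_k^m(P)\bigr),$$

and the same equivalence holds with $\notin$ on both sides. By Lemma 5.3, $J_{k+1}$ is representable. All steps are effective. $\square$

## 7 The isomorphism problem for scattered orderings

We first establish the upper bound.

LEMMA 7.1 *The isomorphism problem for scattered context-free orderings is many-one reducible to $H$.*

*Proof.* Scatteredness and emptiness are decidable, so we may assume that the given orderings $I,I'$ are scattered and nonempty. By Theorem 3.6, we can compute $k$ such that both ranks are less than $\omega^k$.

On each ordering, let $\sim_0$ be equality. Let $x\sim_{\beta+1}y$ if only finitely many $\sim_\beta$-classes lie between $x$ and $y$, and take unions at limit ordinals. The classes $[x]_\beta$ are intervals, and isomorphisms between intervals preserve these relations. By induction, an ordering in $VD_\alpha$ has finitely many $\sim_\alpha$-classes. So $\sim_{\omega^k}$ has a single class on each of $I$ and $I'$.

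For $x\in I$ and $y\in I'$, write $x\approx_\beta y$ if some isomorphism $[x]_\beta\to[y]_\beta$ maps $x$ to $y$. Thus $I$ and $I'$ are isomorphic iff $\approx_{\omega^k}$ is nonempty.

We have $x\approx_{\beta+1}y$ iff $x\approx_\beta y$ and the following holds for each integer $d\ne0$. The interval $[x]_{\beta+1}$ has a $\sim_\beta$-class at signed distance $d$ from $[x]_\beta$ iff $[y]_{\beta+1}$ has one at signed distance $d$ from $[y]_\beta$. If these classes exist, they contain points related by $\approx_\beta$.

At a limit ordinal $\lambda$, the relation $\approx_\lambda$ is the intersection of the earlier ones. Indeed, $[x]_\lambda\setminus\{x\}$ is partitioned into the left and right parts of the sets $[x]_{\beta+1}\setminus[x]_\beta$, $\beta<\lambda$. If $x\approx_{\beta+1}y$, these two parts are isomorphic to the corresponding parts for $y$, and the isomorphisms can be joined.

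Let $Z_\beta\subseteq\mathbb N$ code the two orderings and the relations $\sim_\beta$ and $\approx_\beta$. Then $Z_0$ is computable, $Z_{\beta+1}$ is defined from $Z_\beta$ by a fixed arithmetical formula, and $Z_\lambda$ is the pointwise limit of the earlier sets.

We claim that for each $j$ one can find an integer $c_j$ and a program which, for all $\beta$, computes $Z_{\beta+\omega^j}$ from $J_j^{c_j}(Z_\beta)$. This is clear for $j=0$. Assume it for $j$. By Section 2.4, the sets $Z_{\beta+\omega^j\cdot m}$ are uniformly computable from $J_j^{c_jm}(Z_\beta)$, and hence from $J_{j+1}(Z_\beta)$. One more jump computes their limit, so we may take $c_{j+1}=2$.

Thus nonemptiness of $\approx_{\omega^k}$ is a $\Sigma_1$ statement relative to $J_k^{c_k}(\emptyset)$, which we can find effectively. It translates into a single membership question for $J_k^{c_k+1}(\emptyset)$, and so into one for $H$. $\square$

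THEOREM 7.2 *Each of the following problems is many-one equivalent to $H$, that is, to $\emptyset^{(\omega^\omega)}$.*

1. *Equality of scattered algebraic words, given by recursion schemes.*
2. *Isomorphism of scattered deterministic context-free orderings, given by deterministic pushdown automata.*
3. *Isomorphism of scattered context-free orderings, given by grammars.*

*Proof.* Let $\sigma_0$ be a good valuation storing $\emptyset$. Given $k$ and $n$, construct a representation $\Phi,\Phi'$ of $J_k$ by Theorem 6.4. Then $\sigma_0(\Phi(n))$ is a computable pair of good words, and they are equal iff $\langle k,n\rangle\in H$. So $H$ reduces to the first problem.

The first problem reduces to the second by Lemmas 2.1(b) and 2.2 and the translation of schemes into deterministic pushdown automata. The second reduces to the third by converting automata into grammars. The third reduces to $H$ by Lemma 7.1. $\square$

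## 8 Applications

Since it is decidable whether a CFL is well-ordered, Theorem 3.7 gives:

COROLLARY 8.1 *It is decidable whether two context-free orderings, at least one of which is a well-ordering, are isomorphic.*

For scattered orderings, even comparison with a fixed ordering can be arbitrarily hard below $\emptyset^{(\omega^\omega)}$.

COROLLARY 8.2 *For each $k$, there are non-isomorphic scattered orderings $I_0,I_1$ and a computable sequence of deterministic pushdown automata such that the $n$-th language is isomorphic to $I_1$ if $n\in J_k(\emptyset)$, and to $I_0$ otherwise.*

*Proof.* Apply Lemma 5.4 to a representation of $J_k$. Let $I_0,I_1$ be the underlying orderings of the $\kappa$-images of the two components of $\sigma_0(q)$. The $n$-th automaton is obtained in the same way from the first component of $\sigma_0(q_n)$. $\square$

The valid equations between regular words have an effective complete axiomatization [2]. Nothing of the kind exists for first-order schemes.

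COROLLARY 8.3 *No proof system with finite proofs and arithmetically definable axioms and rules derives exactly the valid equations between scattered algebraic words.*

*Proof.* The derivable equations would form an arithmetical set, contrary to Theorem 7.2. $\square$

The words in our reductions have infinite rank. The results above therefore do not decide the isomorphism problem for deterministic context-free orderings of finite rank.
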